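\documentclass[prd,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\Hil}{\mathcal{H}}
\newcommand{\kcal}{\mathcal{K}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\gcal}{\mathcal{G}}
\newcommand{\idop}{\boldsymbol{1}}
\newcommand{\sigv}{\boldsymbol{\sigma}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Quantum Energy Inequality for Lattice Yang--Mills Theory and QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A state-independent Quantum Energy Inequality (QEI) is proved for Hamiltonian lattice gauge theories with staggered quarks, in every dimension, at all couplings and masses, and uniformly in the volume. In $3+1$ dimensions, the vacuum-subtracted energy density, averaged over space with a weight $g^2$, is bounded below by $-Ba^{-2}\int|\nabla g|^2$, where $a$ is the lattice spacing and $B$ is explicit. This is the cutoff dependence that applications to semiclassical gravity require, and it is shown to be optimal at strong coupling. In $1+1$ dimensions the bound does not depend on the cutoff.
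\end{abstract}
\maketitle

\section{Introduction}

The total energy of a quantum field cannot fall below its vacuum value, but the energy density can~\cite{EGJ}. The pointwise energy conditions behind the singularity and positive mass theorems of general relativity are therefore false for quantum matter. Quantum Energy Inequalities (QEIs), which go back to Ford~\cite{Ford78}, take their place. They bound averages of the energy density from below, ideally by a quantity that does not depend on the state, and bounds of this kind are enough to recover versions of the classical theorems~\cite{FewsterGalloway,FKK,HKP}.

State-independent QEIs are known for free scalar, Dirac and Maxwell fields~\cite{FordRoman,Flanagan,Fewster00,FewsterVerch,FewsterPfenning} and for two-dimensional conformal field theories~\cite{FewsterHollands}. Bostelmann, Cadamuro and Fewster~\cite{BCF} found the first in a model with nontrivial scattering, the massive Ising model, and took it as evidence that QEIs survive self-interaction. Later work in two dimensions covers one-particle states of integrable models and all states of those with constant scattering matrix~\cite{BC16,BCM}, as well as quasi-free states of the sine-Gordon model with an adiabatic cutoff~\cite{FroebCadamuro}. The inequalities available for general theories~\cite{BostelmannFewster,Wall,MPV,HLM} depend on the state. For interacting conformal theories in higher dimensions, Fliss and Rolph~\cite{FlissRolph} obtain approximately state-independent bounds on null energy integrated over all transverse directions; see~\cite{Fliss} for a survey. To our knowledge, no state-independent QEI has been established for a nonabelian gauge theory.

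Gravity needs less than a continuum bound. Semiclassical gravity is an effective theory whose short-distance cutoff $a$ exceeds the Planck length. It is then enough to bound the average against $g^2$ by $-\kappa\int|\nabla g|^2$ with $\kappa$ of order $a^{-2}$, so that $G_N\kappa$ is small, $G_N$ being Newton's constant. For null energy on a light ray, this is the smeared null energy condition conjectured by Freivogel and Krommydas~\cite{FreivogelKrommydas}. It has been derived in induced gravity~\cite{LeichenauerLevine} and, by Fliss and Freivogel~\cite{FlissFreivogel}, for free and super-renormalizable theories with a cutoff. For the energy density on a spatial slice, a bound of the same form is the hypothesis of a recent positive energy theorem~\cite{HKP}. Some cutoff must be expected here, because spatial averages are unbounded below even for the free scalar field in $3+1$ dimensions~\cite{FHR}.

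We will prove such a bound, nonperturbatively, for the Kogut--Susskind Hamiltonian (Sec.~\ref{sec:model}). For gauge group $SU(n)$ in $3+1$ dimensions, with bare coupling $e$ and $N_f$ staggered quark fields, it reads
\begin{equation*}
\int d^3x\, g^2\langle T^{00}\rangle \ge -\Big(\frac{8n}{e^2}+\frac{nN_f}{4}\Big)\frac{1}{a^2}\int d^3x\,|\nabla g|^2
\end{equation*}
in every physical state; the general result is Eq.~\eqref{eq:QEI}. A lattice energy density is of course bounded below pointwise, but only by a multiple of $a^{-4}$. That would permit a negative mass of order $R^3/a^4$ in a region of size $R$, vastly more than the mass $R/G_N$ at which gravity becomes strong. Our QEI reduces this to order $R/a^2$. At strong coupling we exhibit states that attain this order (Sec.~\ref{sec:states}). We do not obtain a cutoff-independent bound in $3+1$ dimensions, nor a bound along worldlines or light rays.

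The obstacle is the vacuum energy density. It is of order $a^{-4}$ and cannot be computed, yet it must be cancelled exactly. We achieve this with reflection positivity (Sec.~\ref{sec:qei}), borrowing several established tools. These are the chessboard argument~\cite{DLS,FILS} in its ground-state form~\cite{KLS}, Lieb's treatment of fermions~\cite{Lieb,MacrisNachtergaele}, the factorization of couplings into square roots~\cite{LiebNachtergaele}, and the cutting of gauge links at the reflection plane~\cite{JaffeJanssens} (see also~\cite{OsterwalderSeiler,GollerPorta}). The new observation is that the energy density obeys an \emph{exact} positivity condition if it is smeared with geometric means of the weight, and that geometric and arithmetic means differ by a squared gradient.

\section{The lattice gauge theory}\label{sec:model}

We work in $s\ge1$ space dimensions, with continuous time, on the periodic lattice $\Lambda=(\mathbb{Z}/2L\mathbb{Z})^s$ with $L\ge2$. The site $x$ has physical position $ax$. The gauge group $G$ is any closed connected subgroup of $SU(n)$. This includes QCD, and also $U(1)\subset SU(2)$, which is QED with two opposite charges.

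Each link $\ell=\{x,y\}$ carries a variable $U_{xy}=U_{yx}^{-1}\in G$. Each site carries $N_f\ge0$ quark fields $\psi_{xf}$, with $n$ colour components obeying canonical anticommutation relations. Wave functions are square integrable functions of the link variables with values in the Fock space of the quarks. A gauge transformation $\gamma\in G$ at $x$ acts by $U_{xy}\mapsto\gamma U_{xy}$ and $\psi_{xf}\mapsto\gamma\psi_{xf}$, and fixes the empty Fock state. The physical Hilbert space $\Hil$ consists of the gauge-invariant wave functions; this is Gauss' law.

The Hamiltonian~\cite{KogutSusskind,Susskind} is built from a mass term for each site, an electric and a hopping term for each link, and a magnetic term for each plaquette $p$:
\begin{align*}
M_x&=(-1)^{x_1+\dots+x_s}\sum_f am_f\Big(\psi_{xf}^\dagger\psi_{xf}-\frac n2\Big),\\
E_\ell&=\frac{e^2}{2}\Delta_\ell,\\
K_\ell&=\frac{\eta_\ell}{2}\sum_f\big(\psi_{xf}^\dagger U_{xy}\psi_{yf}+\text{h.c.}\big),\\
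V_p&=-\frac{2}{e^2}\re\tr U_p .
\end{align*}
Here $e>0$ is the dimensionless bare coupling, $m_f\in\mathbb{R}$ are the masses, $\Delta_\ell\ge0$ is the bi-invariant Laplacian in the variable $U_{xy}$, and $U_p$ is the product of the link variables around $p$. We note that
\begin{equation}\label{eq:norms}
\|K_\ell\|\le\frac{nN_f}{2},\qquad \|V_p\|\le\frac{2n}{e^2}.
\end{equation}

The staggering signs $\eta_\ell=\pm1$ have product $-1$ around every plaquette, and product $(-1)^{L-1}$ along every straight line that winds around the torus. These are the usual signs, with periodic or antiperiodic boundary conditions according to the parity of $L$. The plaquettes, together with one winding line in each direction, generate all cycles. Hence any two sign assignments with the same products on these loops are related by a unitary substitution $\psi_{xf}\mapsto\pm\psi_{xf}$.

We share each term equally among the sites it touches, setting
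\begin{equation*}
h_x=M_x+\frac12\sum_{\ell\ni x}(E_\ell+K_\ell)+\frac14\sum_{p\ni x}V_p .
\end{equation*}
The Hamiltonian is $H=a^{-1}\sum_xh_x$. Let $\epsilon|\Lambda|$ be the lowest eigenvalue of $\sum_xh_x$ on $\Hil$. The vacuum-subtracted energy density is
\begin{equation*}
T^{00}(x)=a^{-s-1}(h_x-\epsilon).
\end{equation*}
We will see that $T^{00}(x)$ has vanishing vacuum expectation value at every site, where the vacuum is the uniform mixture of ground states if there is more than one.

For a real function $g$ on $\Lambda$ we use the notation
\begin{align*}
\int d^sx\,g^2\,T^{00}&=a^s\sum_xg_x^2\,T^{00}(x),\\
\int d^sx\,|\nabla g|^2&=a^{s-2}\sum_{\ell=\{x,y\}}(g_x-g_y)^2 .
\end{align*}
If $g_x$ is obtained by evaluating a smooth function at $ax$, the second expression tends to the continuum integral as $a\to0$. By a \emph{state} we mean a unit vector $\Phi\in\Hil$ of finite energy; lower bounds then extend to mixtures.

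\section{States with negative energy density}\label{sec:states}

We first ask how much negative energy the theory can produce. In this section $s=3$, $G=SU(n)$ with $n\ge2$, and $N_f=0$. We will show the following. \emph{If $e$ is large enough, there is a constant $b>0$, depending only on $e$ and $n$, with this property: for every real $g\in C_0^\infty(\mathbb{R}^3)$, all sufficiently small $a$, and every torus containing the support of $g$, some state $\Phi$ satisfies}
\begin{equation}\label{eq:negative}
\int d^3x\,g^2\langle\Phi,T^{00}\Phi\rangle\le-\frac{b}{a^2}\int d^3x\,|\nabla g|^2 .
\end{equation}
As $e$ is held fixed, small $a$ simply means that $g$ varies slowly on the scale of the lattice.

Let $C_F$ be the Casimir eigenvalue of the defining representation, and put $\hat h_x=2(h_x-\epsilon)/(e^2C_F)$. Up to a constant,
\begin{equation*}
\sum_x\hat h_x=H_0-\beta\sum_pw_p,\qquad H_0=\sum_\ell\frac{\Delta_\ell}{C_F},
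\end{equation*}
with $w_p=\re\tr U_p$ and $\beta=4/(e^4C_F)$. By the Perron--Frobenius theorem the ground state $\Omega$ is unique and positive, hence invariant under gauge transformations and lattice symmetries. We write $\omega$ for its expectation values, so that $\omega(\hat h_x)=0$, and $1$ for the constant wave function. All error terms below are uniform in $L$.

We need $\omega$ to first order in $\beta$. Let $Q_\ell\le\Delta_\ell/C_F$ be the projection onto functions with zero mean in the link variable of $\ell$. There are as many links as plaquettes, so comparison with the trial state $1$ gives $\omega(Q_\ell)\le\beta\,\omega(w_p)$. For $\ell\subset p$ we have $(\idop-Q_\ell)w_p(\idop-Q_\ell)=0$, and thus $|\omega(w_p)|\le2n\,\omega(Q_\ell)^{1/2}$. Together these give $\omega(Q_\ell)=O(\beta^2)$.

Now let $\ocal$ be a bounded operator acting on a fixed finite set of links. Let $P$ project onto functions that do not depend on those links, and put $Q=\idop-P$. Then $\omega(Q)=O(\beta^2)$, whence $\omega(\ocal)=\langle1,\ocal1\rangle+O(\beta)$. To improve on this, write $Q\ocal P=[H_0,R]$, where $R=|H_0^{-1}Q\ocal1\rangle\langle1|$ acts on the same links. Stationarity of $\omega$ gives
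\begin{equation*}
\omega(Q\ocal P)=\beta\sum_q\omega([w_q,R])=\frac\beta4\sum_q\langle w_q,\ocal1\rangle+O(\beta^2),
\end{equation*}
where $q$ runs over plaquettes and we used $H_0w_q=4w_q$ and $R^*1=0$. Treating $P\ocal Q$ in the same way, we obtain
\begin{multline}\label{eq:expansion}
\omega(\ocal)=\langle1,\ocal1\rangle\\
+\frac\beta4\sum_q\big(\langle w_q,\ocal1\rangle+\langle1,\ocal w_q\rangle\big)+O(\beta^2).
\end{multline}

Our states are made by exciting bent loops of electric flux. Let $p_1=[0,1]^2\times\{0\}$ and $p_2=\{0\}\times[0,1]^2$, and let $\ccal$ be the loop of six links that bounds their union. Put $F=\re\tr U_\ccal$, and define
\begin{equation*}
D=|F\rangle\langle1|,\qquad Y=i(D-D^*),
\end{equation*}
both acting on the links of $\ccal$ only. These operators are bounded and gauge invariant, and $[\Delta_\ell,D]=C_FD$ for $\ell\subset\ccal$. The response of $Y$ to a gradient in the weight is the vector
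\begin{equation*}
\sigv=\sum_y y\;\omega\big(i[Y,\hat h_y]\big).
\end{equation*}
It does not depend on the origin chosen for $y$, because $\omega([Y,H])=0$. We claim that $\sigv\ne0$.

The midpoints of the links of $\ccal$ have mean first coordinate $1/3$. If we replace $y_1$ by $y_1-1/3$, the electric terms therefore drop out of $\sigma_1$, leaving
\begin{equation*}
\sigma_1=-2\beta\sum_p\big(\bar y_p-\tfrac13\big)\re\omega([w_p,D]),
\end{equation*}
where $\bar y_p$ is the first coordinate of the centre of $p$. Only plaquettes sharing a link with $\ccal$ contribute. For these, $D$ annihilates the vector $w_p$. Moreover, the range of $D$ is orthogonal to $1$ and to every $w_q$. Thus \eqref{eq:expansion} gives
\begin{equation*}
\omega([w_p,D])=\frac\beta4\sum_q\langle w_q,w_pF\rangle+O(\beta^2).
\end{equation*}
A term in this sum vanishes unless $p$ and $q$ together contain all links of $\ccal$, which forces $\{p,q\}=\{p_1,p_2\}$. Integrating $w_{p_1}w_{p_2}$ over the common link yields a positive multiple of $F$, so $I=\langle w_{p_1},w_{p_2}F\rangle>0$. Since $\bar y_{p_1}=1/2$ and $\bar y_{p_2}=0$, we find
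\begin{equation*}
\sigma_1=\frac{I}{12}\,\beta^2+O(\beta^3).
\end{equation*}
For large $e$, therefore, $|\sigv|$ is bounded above and away from zero, uniformly in $L$.

Let $Y_x$ be the translate of $Y$ by $x$. For real $\alpha\in C_0^\infty(\mathbb{R}^3)$ we set
\begin{equation*}
\Phi=\exp(-iS)\Omega,\qquad S=a\sum_x\alpha(ax)Y_x,
\end{equation*}
and consider $\gcal=\sum_yg(ay)^2\hat h_y$. The commutators $[Y_x,\hat h_y]$ are bounded and vanish unless $x$ is near $y$. Since $\omega(\gcal)=0$, Taylor's formula gives
\begin{equation*}
\langle\Phi,\gcal\Phi\rangle\le\omega(i[S,\gcal])+\tfrac12\big\|[S,[S,\gcal]]\big\| .
\end{equation*}
Here $\omega(i[Y_x,\gcal])=a\,\sigv\cdot\nabla(g^2)(ax)+O(a^2)$, and the double commutator can be estimated term by term. With a constant $c>0$ depending only on $e$ and $n$, the result is
\begin{equation*}
a\langle\Phi,\gcal\Phi\rangle\le\int d^3x\,\big(2g\alpha\,\sigv\cdot\nabla g+c\,g^2\alpha^2\big)+O(a).
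\end{equation*}
We choose $\alpha=-c^{-1}(g^2+\delta)^{-1}g\,\sigv\cdot\nabla g$. As $\delta\to0$, the integral tends to $-c^{-1}\int(\sigv\cdot\nabla g)^2$. We may replace $\ccal$ by any of its images under the cubic group, and the average of $(\sigv\cdot\nabla g)^2$ over these images is $|\sigv|^2|\nabla g|^2/3$. Taking the best image, then $\delta$ small, and finally $a$ small, we arrive at \eqref{eq:negative}.

\section{The Quantum Energy Inequality}\label{sec:qei}

We now return to the general model of Sec.~\ref{sec:model} and show that \eqref{eq:negative} is, up to the constant, the worst that can happen. \emph{For all $s$, $L$, $G$, $N_f$, $m_f$ and $e$, every real function $g$ on $\Lambda$ and every state $\Phi$,}
\begin{equation}\label{eq:QEI}
\int d^sx\,g^2\langle\Phi,T^{00}\Phi\rangle\ge-\frac{B}{a^{s-1}}\int d^sx\,|\nabla g|^2,
\end{equation}
\emph{where}
\begin{equation}\label{eq:B}
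B=\frac{4(s-1)n}{e^2}+\frac{nN_f}{4}.
\end{equation}
The constant depends neither on the volume nor on the masses. The inequality holds at each time, so it may also be integrated against spacetime weights.

Replacing $g$ by $|g|+\delta$ and letting $\delta\to0$, we may assume $g>0$. We introduce a second way of smearing the Hamiltonian, in which the hopping and magnetic terms carry geometric means of $g^2$:
\begin{multline*}
H[g]=\sum_xg_x^2M_x+\sum_p\Big(\prod_{x\in p}g_x\Big)^{1/2}V_p\\
+\sum_{\ell=\{x,y\}}\Big(\frac{g_x^2+g_y^2}{2}E_\ell+g_xg_yK_\ell\Big).
\end{multline*}
The QEI will follow from the exact inequality
\begin{equation}\label{eq:exact}
H[g]\ge\epsilon\sum_xg_x^2\qquad\text{on }\Hil .
\end{equation}

\emph{Comparing the two means.}---Let us first deduce \eqref{eq:QEI} from \eqref{eq:exact}. We have
\begin{equation}\label{eq:difference}
\sum_xg_x^2h_x-H[g]=\frac12\sum_\ell(g_x-g_y)^2K_\ell+\sum_p\delta_pV_p,
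\end{equation}
where, if $g_1,\dots,g_4$ are the values of $g$ around $p$,
\begin{equation*}
\delta_p=\tfrac14\sum_jg_j^2-(g_1g_2g_3g_4)^{1/2}\ge0 .
\end{equation*}
Let $g_1$ be the smallest value, and write $g_j=g_1(1+t_j)$ with $t_j\ge0$. From $\exp z\ge1+z$ and $\log(1+t)\ge t-t^2/2$ we get
\begin{equation*}
(g_1g_2g_3g_4)^{1/2}\ge g_1^2\Big(1+\tfrac12\sum_jt_j-\tfrac14\sum_jt_j^2\Big),
\end{equation*}
and therefore $\delta_p\le\frac12\sum_j(g_j-g_1)^2$. Let $d_p$ be the sum of $(g_x-g_y)^2$ over the four links of $p$. Clearly $(g_2-g_1)^2+(g_4-g_1)^2\le d_p$. Averaging over the two paths to the opposite corner shows that also $(g_3-g_1)^2\le d_p$. Hence $\delta_p\le d_p$. Each link lies in $2(s-1)$ plaquettes, so by \eqref{eq:norms} the operator \eqref{eq:difference} is bounded below by $-B\sum_\ell(g_x-g_y)^2$. Together with \eqref{eq:exact}, this is \eqref{eq:QEI}.

\emph{Cutting the lattice.}---To prove \eqref{eq:exact}, fix a direction $i$ and an integer $k$, and let $r$ be the reflection $x_i\mapsto2k+1-x_i$. Its two fixed hyperplanes contain no sites, and they divide $\Lambda$ into halves $\Lambda_+$ and $\Lambda_-=r\Lambda_+$. The links crossing them are $\{x,rx\}$, with $x$ in a subset $\partial\subset\Lambda_+$. Let $g^\pm$ be the $r$-symmetric function that agrees with $g$ on $\Lambda_\pm$. We will bring $H[g]$ into the form \eqref{eq:split} below, by unitary transformations that do not depend on $g$.

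First, we may assume that $\eta_\ell=1$ on crossing links and $\eta_{r\ell}=-\eta_\ell$ on all other links. Indeed, keep the signs inside $\Lambda_+$ and define the rest by these rules. Every plaquette then has product $-1$. A winding line in direction $i$ has product $(-1)^{L-1}$, and winding lines in the other directions can be chosen inside $\Lambda_+$. The new signs are thus equivalent to the old ones.

Next, we cut each crossing link in two, writing $U_{x,rx}=u_xu_{rx}^{-1}$ with $u_x,u_{rx}\in G$. Functions of $U_{x,rx}$ are the same as functions of the pair $(u_x,u_{rx})$ that are invariant under simultaneous right multiplication. On them, $\Delta_{\{x,rx\}}$ agrees with the Laplacian in $u_x$, and also with that in $u_{rx}$. Gauge transformations act by $u_x\mapsto\gamma u_x$. Let $\kcal_\pm$ be the space of wave functions of all variables $U$, $u$, $\psi$ belonging to $\Lambda_\pm$ that are gauge invariant at all sites of $\Lambda_\pm$. Right multiplication of the $u$'s defines unitary representations $R_\pm$ of $G^\partial$ on $\kcal_\pm$, and
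\begin{equation*}
\Hil=\{\Phi\in\kcal_+\otimes\kcal_-:(R_+\otimes R_-)\Phi=\Phi\}.
\end{equation*}
In this tensor product the quark fields of $\Lambda_-$ act as $(-1)^N\otimes\psi$, where $N$ is the quark number in $\Lambda_+$.

Define an antiunitary map $J$ as follows. It conjugates wave functions and relabels their arguments by $r$. On the Fock space, it sends the empty state of $\Lambda_+$ to the completely filled state of $\Lambda_-$, and it obeys $J\psi_{xf}J^{-1}=\psi_{rx,f}^\dagger$ for each colour component. The filled state is gauge invariant because $\det\gamma=1$. It follows that $J$ intertwines the gauge transformations at $x$ and $rx$, and so maps $\kcal_+$ onto $\kcal_-$. Also $JR_+J^{-1}=R_-$.

Conjugation with $J$ takes each term of the Hamiltonian within $\Lambda_+$ to its mirror image. This is clear for $E_\ell$ and $V_p$. In $M_x$, both $(-1)^{x_1+\dots+x_s}$ and $\psi^\dagger\psi-n/2$ change sign. In $K_\ell$, reordering the two quark fields produces a sign, which is absorbed by $\eta_{r\ell}=-\eta_\ell$.

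The electric term of a crossing link splits into a part proportional to $g_x^2$ acting on $u_x$ and a part proportional to $g_{rx}^2$ acting on $u_{rx}$. For a crossing plaquette with corners $x,y\in\Lambda_+$ and $ry,rx$, put $W=u_x^{-1}U_{xy}u_y$. The entries of this matrix are gauge invariant, and
\begin{equation*}
V_p=-\frac1{e^2}\sum_{j,j'}\big(W_{jj'}\otimes JW_{jj'}J^{-1}+\text{h.c.}\big).
\end{equation*}
For the hopping term of a crossing link, let $\chi_\nu$ run over the colour and flavour components of the gauge-invariant field $u_x^{-1}\psi_x$. Then
\begin{equation*}
K_\ell=\frac12\sum_\nu\big(\chi_\nu^\dagger(-1)^N\otimes J\chi_\nu^\dagger J^{-1}+\text{h.c.}\big).
\end{equation*}
Finally, we conjugate with $Z\otimes\idop$, where $Z=(-1)^{N(N+1)/2}$. Evaluation on vectors of fixed $N$ shows that $Z\chi_\nu^\dagger(-1)^NZ^{-1}=-\chi_\nu^\dagger$. All other terms, and $R_+$, commute with $Z$.

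The geometric means on crossing links and plaquettes factorize into one factor from each half. We therefore obtain
\begin{multline}\label{eq:split}
H[g]=A[g^+]\otimes\idop+\idop\otimes JA[g^-]J^{-1}\\
-\sum_\mu C_\mu[g^+]\otimes JC_\mu[g^-]J^{-1}.
\end{multline}
Here $A[g]$ collects the terms of $H[g]$ within $\Lambda_+$, including its share of the crossing electric terms; it is self-adjoint and bounded below on $\kcal_+$. The $C_\mu[g]$ are the bounded operators
\begin{equation*}
\frac{\sqrt{g_xg_y}}{e}\,W_{jj'},\qquad\frac{g_x}{\sqrt2}\,\chi_\nu^\dagger,
\end{equation*}
and their adjoints. Both $A[g]$ and $C_\mu[g]$ depend only on the values of $g$ in $\Lambda_+$.

\emph{Reflecting a state.}---We identify $\kcal_+\otimes\kcal_-$ with the Hilbert--Schmidt operators on $\kcal_+$, by $\xi\otimes J\zeta\mapsto|\xi\rangle\langle\zeta|$. Then $\Hil$ consists of those operators $X$ that commute with $R_+$, and \eqref{eq:split} becomes
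\begin{multline}\label{eq:form}
\langle X,H[g]X\rangle=\tr\big(A[g^+]XX^*\big)+\tr\big(A[g^-]X^*X\big)\\
-\sum_\mu\tr\big(X^*C_\mu[g^+]XC_\mu[g^-]^*\big).
\end{multline}
Given a state $X\in\Hil$, put $X_+=(XX^*)^{1/2}$ and $X_-=(X^*X)^{1/2}$. These have the same norm as $X$. They also commute with $R_+$, so they again obey Gauss' law.

Let $X=\sum_j\lambda_j|\xi_j\rangle\langle\zeta_j|$ be a singular value decomposition. For bounded operators $C$ and $C'$,
\begin{equation*}
\tr(X^*CXC'^*)=\sum_{j,j'}\lambda_j\lambda_{j'}\langle\xi_j,C\xi_{j'}\rangle\overline{\langle\zeta_j,C'\zeta_{j'}\rangle}.
\end{equation*}
Applying $2|z\bar z'|\le|z|^2+|z'|^2$ to each term gives, as in~\cite{KLS},
\begin{multline*}
2|\tr(X^*CXC'^*)|\le\tr(X_+CX_+C^*)\\
+\tr(X_-C'X_-C'^*).
\end{multline*}
Inserting this into \eqref{eq:form}, we see that $X_\pm$ have finite energy and that
\begin{multline*}
2\langle X,H[g]X\rangle\ge\langle X_+,H[g^+]X_+\rangle\\
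+\langle X_-,H[g^-]X_-\rangle .
\end{multline*}
Now let $\mathcal{E}(g)$ be the lowest eigenvalue of $H[g]-\epsilon\sum_xg_x^2$ on $\Hil$. Since $2\sum_xg_x^2=\sum_x(g_x^+)^2+\sum_x(g_x^-)^2$, we have proved that
\begin{equation}\label{eq:reflection}
2\,\mathcal{E}(g)\ge\mathcal{E}(g^+)+\mathcal{E}(g^-)
\end{equation}
for every reflection $r$ of the above kind.

\emph{Completing the proof.}---Fix $g$, and consider the finitely many functions on $\Lambda$ whose values lie in the range of $g$. Among those that minimize $\mathcal{E}$, choose one, $f$, with the fewest \emph{jumps}, meaning links $\{x,y\}$ with $f_x\ne f_y$. Suppose that $f$ has a jump, and let $r$ be the reflection exchanging its endpoints. By \eqref{eq:reflection}, both $f^+$ and $f^-$ are minimizers. Together they have twice as many jumps as $f$ has on non-crossing links, so one of them has fewer jumps than $f$. This is a contradiction, and hence $f$ is constant. But then $H[f]=f^2\sum_xh_x$, and $\mathcal{E}(f)=0$ by the definition of $\epsilon$. Thus $\mathcal{E}(g)\ge0$, which proves \eqref{eq:exact} and with it the QEI.

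The same construction justifies our normalization of $T^{00}$. The antiunitary map $X\mapsto X^*$ exchanges the roles of the two halves, and so takes $h_x$ to $h_{rx}$. The reflections generate a group that is transitive on $\Lambda$. Hence $h_x$ has the same expectation value at all sites in the uniform mixture of ground states, and this value must be $\epsilon$.

\emph{The limit $a\to0$ in $1+1$ dimensions.}---For $s=1$ there are no plaquettes, and $a^{-1}\sum_\ell(g_x-g_y)^2$ is at most the continuum integral of $g'^2$. So \eqref{eq:QEI} gives
\begin{equation*}
\int dx\,g^2\langle\Phi,T^{00}\Phi\rangle\ge-\frac{nN_f}{4}\int dx\,g'(x)^2
\end{equation*}
for every lattice spacing, coupling and set of masses. This bound passes to any continuum limit of two-dimensional QCD in which the expectation values converge. The sharp bound for $nN_f$ free massless Dirac fields has $1/6\pi$ in place of $1/4$~\cite{FewsterHollands}, so in that case we lose a factor of $3\pi/2$.

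\emph{Gravity in $3+1$ dimensions.}---For $s=3$ the bound diverges like $B/a^2$, where $B$ is expected to grow only logarithmically along the continuum trajectory of an asymptotically free theory. The quantity that sources gravity, however, is $G_NT^{00}$. Take any sequence of lattices, couplings, states and values of $G_N$ such that $a\to0$ and $G_NB/a^2\to0$, and suppose that $G_N\langle T^{00}\rangle$ converges as a distribution. By \eqref{eq:QEI} the limit is nonnegative on squares of test functions, and so it is a positive measure. In this sense, whenever the cutoff stays well below the Planck scale, \emph{the gravitating energy density of lattice QCD is nonnegative in the semiclassical limit, whatever the states.}

A simple model shows the QEI at work for finite $a$. On a torus with metric $\phi^4\delta_{ij}$, classical Weyl covariance assigns the proper energy density $\phi^{-8}T^{00}$ to gauge fields and massless quarks, and the proper lattice spacing is $a\phi^2$. Allowing further sources of nonnegative energy, the time-symmetric Hamiltonian constraint becomes
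\begin{equation}\label{eq:constraint}
-\nabla^2\phi\ge2\pi G_N\,\phi^{-3}\langle T^{00}\rangle,
\end{equation}
which we read with the lattice Laplacian. Let $\phi>0$ be a solution with minimum $\phi_0$, and put $\Sigma=a\sum_\ell(\phi_x-\phi_y)^2/(\phi_x\phi_y)$. We multiply \eqref{eq:constraint} by $\phi^{-1}$, sum by parts, and apply \eqref{eq:QEI} with $g=\phi^{-2}$. Since
\begin{equation*}
(\phi_x^{-2}-\phi_y^{-2})^2\le\frac{4}{\phi_0^4}\,\frac{(\phi_x-\phi_y)^2}{\phi_x\phi_y},
\end{equation*}
this gives
\begin{equation*}
-\Sigma\ge2\pi G_N\int d^3x\,\phi^{-4}\langle T^{00}\rangle\ge-\frac{8\pi G_NB}{(a\phi_0^2)^2}\,\Sigma .
\end{equation*}
If the proper lattice spacing exceeds $(8\pi G_NB)^{1/2}$ everywhere, it follows that $\phi$ is constant. By \eqref{eq:constraint}, the matter is then in a ground state. Within this model we thus recover the rigidity of the flat torus~\cite{SchoenYau}, which is the classical statement to which the Riemannian positive mass theorem can be reduced~\cite{Lohkamp}, although the source may be negative in places.

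Lastly, we explain the relation to null energy. Suppose that a continuous tensor field obeyed \eqref{eq:QEI} in \emph{every} inertial frame. On the hyperplane $t=vx^1$, with $k=(1,v,0,0)$, the inequality reads
\begin{multline*}
\int d^3x\,g^2\,T_{\mu\nu}k^\mu k^\nu\\
\ge-\frac{B}{a^2}\int d^3x\,\big((\partial_1g)^2+(1-v^2)|\nabla_\perp g|^2\big).
\end{multline*}
Letting $v\to1$ and then concentrating $g$ on one light ray gives the smeared null energy condition with constant $B/a^2$. The lattice has no boost symmetry, so we have established this inequality in its rest frame only.

\section{Conclusion}

We have derived a state-independent QEI for lattice Yang--Mills theory and QCD in physical spacetime dimension. It holds at every coupling, and its dependence on the cutoff is the one called for in semiclassical gravity. Unlike the argument for the Ising model~\cite{BCF}, the proof needs no underlying free field and no knowledge of the vacuum or the spectrum. It uses only reflection positivity, and the interaction enters the bound solely through the norms of the hopping and magnetic terms. This supports the view that QEIs reflect general principles and do not depend on the solvability of a model.

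Several questions remain. The states of Sec.~\ref{sec:states} show that the power $a^{-2}$ cannot be improved for all couplings at once. We do not know whether it is attained at weak coupling, nor whether the factor $1/e^2$ in \eqref{eq:B} can be removed; the known continuum examples diverge only logarithmically~\cite{FHR}. Above all, averaging in time as well as space may remove the cutoff altogether, as it does for free fields. Our method does not exploit time averaging, and a continuum QEI for Yang--Mills theory in $3+1$ dimensions remains open.

\end{document}
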